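\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cla}[thm]{Claim}
\newtheorem{p}{Problem}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\dep}{depth}
\newcommand{\hp}[1]{\langle #1\rangle}

\begin{document}

\title{Solution of the Pizza Problem\\ for Any Number of Pizzas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob share several pizzas, cut into slices of arbitrary sizes. They
alternately take one slice, Alice first. A slice may be taken if its pizza is
untouched or if one of its neighbors is gone. On a single pizza Alice is known
to get $4/9$ of the total. We extend this theorem to any number of pizzas, a
game proposed by Ne\v set\v ril, and find the best constant in every case. If
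every pizza has an odd number of slices, then Alice gets $1/3$ of the total,
however many pizzas there are, and already on three pizzas Bob can hold her to
$1/3$. Pizzas with an even number of slices may be allowed as long as none of
them exceeds a third of the total, and this threshold is sharp. For a single
pizza with $n$ slices we also show that an optimal turn in any position can be
found in constant time after a precomputation in time $O(n)$. This solves a
problem of Cibulka, Kyn\v cl, M\'esz\'aros, Stola\v r and Valtr.
\end{abstract}

\section{Introduction}

The pizza game was invented by D.~Brown in 1996. In 2008 Winkler conjectured
that the first player can always get $4/9$ of the pizza, which would be best
possible. This was proved by Cibulka, Kyn\v cl, M\'esz\'aros, Stola\v r and
Valtr~\cite{CKMSV} and, independently, by Knauer, Micek and
Ueckerdt~\cite{KMU}. As reported in~\cite{CKMSV}, Ne\v set\v ril suggested
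playing the game on several pizzas at once. In this paper we determine what
becomes of the $4/9$ theorem in his game.

A \emph{pizza} is a circular sequence of slices of nonnegative sizes. It is
\emph{odd} or \emph{even} according to its number of slices. Let $G$ be a finite
collection of pizzas and let $|G|$ be the sum of the sizes of all its slices.
Alice and Bob alternate, starting with Alice, until nothing is left. A turn
consists in taking either any slice of an untouched pizza, which \emph{opens}
that pizza, or a neighbor of a slice taken earlier. A strategy has \emph{gain}
$g$ if it always collects slices of total size at least $g$.

The theorem for one pizza cannot be applied to each pizza separately. Bob may
open half of the pizzas himself, and a turn on one pizza serves as a pass on all
the others. In fact the constant $4/9$ fails for three pizzas. Our main result
says that after this drop the constant does not decrease any further.

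\begin{thm}\label{t:main}
On any collection $G$ of odd pizzas, Alice has a strategy with gain $|G|/3$.
For every odd $k\ge3$, the constant $1/3$ is best possible for collections of
$k$ odd pizzas.
\end{thm}

This is the essential case of the following complete answer.

\begin{thm}\label{t:all}
For $k+l\ge1$, let $g(k,l)$ be the largest $g$ such that Alice has a strategy
with gain $g|G|$ on every collection $G$ of $k$ odd and $l$ even pizzas. Then
\[
g(k,l)=\begin{cases}
1/2&\text{if $k$ is even,}\\
4/9&\text{if $k=1$ and $l=0$,}\\
1/3&\text{if $k\in\{3,5,7,\dots\}$ and $l=0$,}\\
0&\text{if $k$ is odd and $l\ge1$.}
\end{cases}
\]
\end{thm}

The equality $g(1,0)=4/9$ is the theorem of~\cite{CKMSV,KMU}, which we use and
do not prove again. The zero in the last line can be caused only by a very large
even pizza, as the next theorem shows.

\begin{thm}\label{t:size}
Let $G$ be any collection of pizzas.\\
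{\rm(a)} If every even pizza in $G$ has size at most $m$, then Alice has a
strategy with gain $\min\{|G|/3,(|G|-m)/2\}$.\\
{\rm(b)} If every pizza in $G$ has size at most $m$, then Alice has a strategy
with gain $(|G|-m)/2$.\\
Both bounds are best possible for every ratio $m/|G|\in(0,1]$.
\end{thm}

Our tools also give a new result on one pizza with $n$ slices. In~\cite{CKMSV},
a strategy gaining $4/9$ of the pizza is computed in time $O(n)$ and an optimal
strategy in time $O(n^2)$. Problem~1 of that paper asks whether a precomputation
in time $o(n^2)$ can make every optimal turn computable in constant time; even
the first turn was not known to be computable in time $o(n^2)$. We show that
linear time suffices. Arithmetic operations and comparisons have unit cost.

\begin{thm}\label{t:alg}
Given a pizza with $n$ slices, a precomputation in time $O(n)$ allows us to find
an optimal turn in any position of the game, including the initial one, in time
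$O(1)$.
\end{thm}

We leave one refinement open.

\begin{p}
What is Alice's guaranteed share of a collection of odd pizzas, as a function of
the share of the largest pizza?
\end{p}

The closest earlier work on sums of such games is that of D.~E.~Brown and
L.~G.~Brown~\cite{BB}. They show that an opened pizza is equivalent to a set of
isolated slices, and they obtain a linear algorithm for sums of opened pizzas
and a quadratic one for an untouched pizza. The same reduction was found by
Idziaszek~\cite{Id}. The inequalities for sums that we use go back to
Milnor~\cite{Mi} and, in their form involving parity, to Johnson~\cite{Jo}.
Subsections~\ref{s:prelim} and~\ref{s:rows} collect this background with proofs,
and we claim no novelty there. Cutting an odd pizza at the place worst for Alice
is an idea from~\cite{CKMSV,KMU}. Extensions of the game in another direction,
to connected graphs, are studied in~\cite{CKMSV2,GMW}.

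Section~\ref{s:lower} proves the lower bounds in Theorems~\ref{t:main}
and~\ref{t:size}, and Section~\ref{s:upper} gives the matching examples. We
deduce Theorem~\ref{t:all} in Section~\ref{s:fixed} and prove
Theorem~\ref{t:alg} in Section~\ref{s:alg}.

\section{The lower bound}\label{s:lower}

We will assign to each pizza a depth, which bounds the harm done by having to
move in it. At most two pizzas can be deeper than $|G|/3$, and the proof splits
according to their number.

\subsection{Preliminaries}\label{s:prelim}

In auxiliary positions we allow slices of negative size. We use the same symbol
for a slice and its size. A \emph{row} is a linear sequence of slices, either
end of which may be taken; thus an opened pizza is a row. A \emph{position} is a
finite collection of pizzas and rows, its \emph{components}. It is odd or even
according to its total number of slices. We write $X+Y$ for the disjoint union,
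$X-s$ for the position left when $s$ is taken, and $|X|$ for the sum of the
absolute values of the sizes in $X$. A \emph{heap} $\hp{m_1,\dots,m_k}$ consists
of rows of length one.

The \emph{value} $v(X)$ is the first player's total minus the second player's
total under optimal play. So $v(\emptyset)=0$ and
$v(X)=\max_s\,(s-v(X-s))$, where $s$ runs over the available slices. Clearly
$|v(X)|\le|X|$. If all sizes are nonnegative, the best gain of the first player
is $F(X):=(|X|+v(X))/2$.

As in~\cite{CKMSV}, a \emph{shift} takes a neighbor of the slice just taken by
the opponent. The following facts are standard.

\begin{obs}\label{o:basic}
{\rm(a)} On an even row or pizza, the first player can collect all slices in odd
places, or all slices in even places, as she chooses.\\
{\rm(b)} If she opens an odd pizza and then makes only shifts, she collects the
slices in odd places of a row obtained by cutting the pizza between two
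neighboring slices.\\
{\rm(c)} Changing one size by $\delta$ changes the value by at most $|\delta|$.\\
{\rm(d)} Among the slices of a heap, also as a part of a larger position, a
largest one is a best one to take. In particular,
$v\hp{m_1,\dots,m_k}=m_1-m_2+m_3-\cdots$ if $m_1\ge\dots\ge m_k$.
\end{obs}

Indeed, in (a) she starts in the chosen class and makes shifts. In (b) the cut
is where the two directions of eating meet. In (c) the players keep their
strategies, and (d) follows from (c).

\begin{lem}\label{l:sum}
If $Y$ is even, then $v(Y)\ge0$, and $|v(X+Y)-v(X)|\le v(Y)$ for every $X$.
\end{lem}

\begin{proof}
By induction on the total number of slices we prove that even positions have
nonnegative values and that
\begin{align}
v(X+Y)&\ge v(X)-v(Y)&&\text{unless $X$ is even and $Y$ is odd,}\label{e:low}\\
v(X+Y)&\le v(X)+v(Y)&&\text{unless $X$ and $Y$ are both odd.}\label{e:up}
\end{align}
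For~\eqref{e:up}, let $s$ be an optimal turn in $X+Y$, say in $X$. Then
$s-v((X-s)+Y)\le s-v(X-s)+v(Y)\le v(X)+v(Y)$ by~\eqref{e:low}.
For~\eqref{e:low} with $X\ne\emptyset$, let $s$ be optimal in $X$. Then
$s-v((X-s)+Y)\ge s-v(X-s)-v(Y)=v(X)-v(Y)$ by~\eqref{e:up}.
An even position with one component has a nonnegative value by
Observation~\ref{o:basic}(a). One with more components is a sum of nonempty $X$
and $Y$ of equal parity, and \eqref{e:low} gives $v(X+Y)\ge|v(X)-v(Y)|$.
Finally, \eqref{e:low} with $X=\emptyset$ follows from $v(Y)\ge0$.
\end{proof}

Write $X\sim Y$ if $X$ and $Y$ have the same parity and $v(X+Z)=v(Y+Z)$ for
every $Z$. In $X+X$ the second player can copy the first, so $v(X+X)=0$, and
Lemma~\ref{l:sum} gives $X+X\sim\emptyset$. Similarly, if $X+Y$ is even and
$v(X+Y)\le0$, then $X\sim X+Y+Y\sim Y$.

\subsection{Rows and depth}\label{s:rows}

For a row $X=(q_1,\dots,q_n)$ let $\alt X=q_1-q_2+q_3-\cdots$. A \emph{fusion}
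replaces three consecutive slices $p,q,r$ with $q\ge\max\{p,r\}$ by one slice
$p-q+r$. The new slice is at most as large as each of the three. A fusion
preserves $\alt X$ and does not increase $|X|$.

Fusing as long as possible gives the \emph{reduced row} $X^*$. As a sequence of
sizes, it does not depend on the order of the fusions. By Newman's
lemma~\cite{Ne} it suffices to check that any two different fusions can be
continued to a common result. Disjoint fusions commute. The two fusions in
$(p,q,q,r)$ both give $(p,r)$. Two fusions sharing only the middle slice of
$(p,q,r,s,t)$ can both be continued to $p-q+r-s+t$.

In a reduced row $(m_1,m_2,\dots)$, the inequality $m_i\le m_{i+1}$ implies
$m_{i+1}<m_{i+2}$. So the row first decreases and then increases, and one of its
ends is a largest slice.

\begin{lem}[\cite{BB}]\label{l:row}
Every row $X$ is equivalent to the heap $M$ of the slices of $X^*$. In the game
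on $X$ alone, it is optimal to play at an end where $X^*$ has a largest slice.
\end{lem}

\begin{proof}
We use induction on the length. Let $p$ be an end of $X$ and let
$(X-p)^*=(m_1,m_2,\dots)$, read from that end. We get $X^*$ from
$(p,m_1,m_2,\dots)$ by $j\ge0$ fusions at the front. They produce the end slice
$m=p-m_1+m_2-\dots-m_{2j-1}+m_{2j}$, where $m_1\ge m_2>m_3\ge\dots\ge m_{2j}\ge m$.
Put $N=\hp{m_1,\dots,m_{2j}}$ and $K=M-m$. Then $v(N)=p-m$ and
$v(N+\hp m)=p$, and $X-p\sim N+K$ by induction.

If the first player in $X+M$ takes $p$, her result is $p-v(N+\hp m)=0$. If she
plays in $M$, we may assume that she takes an end slice $m$ of $X^*$. Her
opponent takes the corresponding end $p$, and her result is at most
$m-p+v(N)=0$. Hence $v(X+M)\le0$ and $X\sim M$. If $m$ is a largest slice of
$M$, then $p-v(X-p)\ge p-v(N)-v(K)=m-v(K)=v(X)$.
\end{proof}

The row $X=(q_1,\dots,q_n)$ has \emph{cuts} $0,\dots,n$, and
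$X[i,j]=(q_{i+1},\dots,q_j)$ is the part between the cuts $i$ and $j$. Give the
cuts \emph{labels} $u_0,\dots,u_n$ with $u_{i-1}+u_i=q_i$. Then
$\alt X[i,j]=u_i+u_j$ whenever $j-i$ is odd. A cut is \emph{minimal} if no cut
of the same parity has a smaller label. A fusion deletes the two middle ones of
four consecutive cuts $i,\dots,i+3$ with $u_{i+2}\ge u_i$ and
$u_{i+1}\ge u_{i+3}$. It therefore preserves the smallest label of each parity.

\begin{lem}\label{l:split}
Let $c$ be a minimal cut of $X$. Then $X[0,c]^*$ is nonincreasing, $X[c,n]^*$ is
nondecreasing, and $X\sim X[0,c]+X[c,n]$. If $c'>c$ is a minimal cut of the
other parity, then $X[c,c']\sim\hp{u_c+u_{c'}}$.
\end{lem}

\begin{proof}
The first two slices of $X[c,n]^*$, if they exist, are $u_c+u_j$ and $u_j+u_k$
with $k\equiv c\pmod 2$. As $u_c\le u_k$, this reduced row is nondecreasing. The
other part is symmetric. A fusion in a row that is first nonincreasing and then
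nondecreasing merely deletes two equal slices. Now apply Lemma~\ref{l:row} and
$\hp{m,m}\sim\emptyset$. Finally, $X[c,c']^*$ is constant and has odd length.
\end{proof}

An \emph{arc} is a row formed by consecutive slices of one component; it may be
a whole pizza cut at some place. The \emph{depth} of a position $X$ is the least
$t\ge0$ such that $\alt Y\ge-t$ for every odd arc $Y$ of $X$. Neither a turn nor
the replacement of a row by its heap increases the depth. The depth of a pizza
is at most its size.

\begin{lem}\label{l:shallow}
Let $t\ge\dep X$. If $X$ is odd, then $v(X)\ge-t$. If $X$ is even, then
$v(X+\hp{-t})\ge v(X)-t$.
\end{lem}

\begin{proof}
Adding $t$ to every size raises the values of odd positions by $t$ and does not
change the values of even ones. So we may assume $t=0$. A single component of
depth $0$ has a nonnegative value, by Observation~\ref{o:basic}(a),(b) and
Lemma~\ref{l:row}. Hence, for positions of depth $0$, the induction in the proof
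of Lemma~\ref{l:sum} works with no restrictions on parity. All their values are
nonnegative, and \eqref{e:low} holds with $Y=\hp0$.
\end{proof}

\subsection{One deep pizza}

In this subsection $Q$ is an odd pizza with nonnegative sizes.

\begin{cla}\label{c:arc}
Suppose that the slices in the even and odd places of an odd arc of $Q$ have
total sizes $I$ and $O$, respectively. Then $F(Q)\ge\min\{I,(|Q|-O)/2\}$.
\end{cla}

\begin{proof}
Let $T$ be the minimum. Write $Q=q_1\dots q_n$ so that the arc is
$(q_1,\dots,q_j)$; we may assume $j\ge3$. Put $C=q_{j+2}+q_{j+4}+\dots+q_n$. Let
$i\ge2$ be the least even index with $C+q_2+q_4+\dots+q_i\ge T$. Then $i<j$.
Alice takes $q_i$ and makes shifts. By Observation~\ref{o:basic}(b), one of two
things happens.

Either, for some even $k\ge i$, she gets the slices with even indices up to $k$
and those with odd indices above $k$. This is at least $I$ if $k>j$, and at least
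$C+q_2+q_4+\dots+q_i$ if $k<j$. Or she gets all of $q_i,q_{i+2},\dots,q_{n-1}$.
This is at least $I$ if $i=2$, and otherwise at least $|Q|-O-T$, by the choice of
$i$. In all cases she gets at least $T$.
\end{proof}

The next claim shows that in Lemma~\ref{l:shallow} the depth of one odd pizza
may be replaced by the gain that it offers.

\begin{cla}\label{c:one}
If $H$ is an even position and $t\ge\max\{F(Q),\dep H\}$, then $v(Q+H)\ge-t$.
\end{cla}

\begin{proof}
We first show that
\begin{equation}\label{e:sink}
v(Q+\hp{-t})\le v(Q)+t.
\end{equation}
Since $F(Q)\ge4|Q|/9\ge|Q|/3$ by~\cite{CKMSV,KMU}, we have
$v(Q)=2F(Q)-|Q|\ge-F(Q)\ge-t$. So taking $-t$ yields $-t-v(Q)\le v(Q)+t$.

Suppose that the first player takes a slice $y$ of $Q$, and let $X=Q-y$ and
$d=\dep X$. If $d\le t$, her result is at most $y-v(X)+t\le v(Q)+t$ by
Lemma~\ref{l:shallow}. Let $d>t$. Some odd arc of $X$ has $I-O=d$, in the
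notation of Claim~\ref{c:arc}. As $I>t\ge F(Q)$, that claim gives
$2F(Q)\ge|Q|-O$. Hence $2t\ge|Q|-O$ and $v(Q)\ge-O$. By
Observation~\ref{o:basic}(a) we have $F(X)\ge I$, that is, $y-v(X)\le|Q|-2I$. By
Observation~\ref{o:basic}(c) and Lemma~\ref{l:shallow},
\[
v(X+\hp{-t})\ge v(X+\hp{-d})-(d-t)\ge v(X)-2d+t.
\]
So her result is at most $|Q|-2I+2d-t=(|Q|-O)-O-t\le v(Q)+t$. This
proves~\eqref{e:sink}.

Now $Q+H\sim(H+\hp{-t})+(Q+\hp{-t})$. Lemmas~\ref{l:sum} and~\ref{l:shallow}
and \eqref{e:sink} give $v(Q+H)\ge v(H)-v(Q)-2t$. Lemma~\ref{l:sum} also gives
$v(Q+H)\ge v(Q)-v(H)$. The average of these two bounds is $-t$.
\end{proof}

\subsection{Opening an odd pizza}\label{s:types}

Let $Q$ be an odd pizza with nonnegative sizes and with depth $A>0$. Its cuts
have a unique labeling in which every slice is the sum of the two adjacent
labels. Write $Q=q_1\dots q_n$ so that $u_0=u_n$ is the smallest label, and put
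\[
I=q_2+q_4+\dots+q_{n-1},\qquad O=q_1+q_3+\dots+q_n,\qquad t_j=-u_0-u_j.
\]
Then $A=-2u_0=I-O$, and
\begin{equation}\label{e:t}
t_j\le A,\qquad t_{j-1}+t_j=A-q_j,\qquad t_{j+1}-t_{j-1}=q_j-q_{j+1}.
\end{equation}
For odd $j$ we have $t_j=-\alt(q_1,\dots,q_j)$, and for even $j$ we have
$t_j=-\alt(q_{j+1},\dots,q_n)$. The \emph{type} of the slice $q_i$ is
$(q_i;a_i,b_i)$, where
\[
a_i=\max(\{0\}\cup\{t_j: j<i,\ j\text{ odd}\}),\qquad
b_i=\max(\{0\}\cup\{t_j: j\ge i,\ j\text{ even}\}).
\]
Reversing the pizza exchanges the last two entries of each type, so we may list
them in either order. The slice $q_i$ is \emph{proper} if $q_i+a_i+b_i\ge A$.
By~\eqref{e:t}, every slice with an even index is proper, and
\begin{equation}\label{e:step}
a_2=b_{n-1}=0,\qquad a_{i+2}\le a_i+q_i,\qquad b_i\le b_{i+2}+q_{i+2}
\qquad(i\text{ even}).
\end{equation}

\begin{cla}\label{c:type}
Consider a slice of $Q$ of type $(x;a,b)$.\\
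{\rm(a)} $Q-x\sim\hp{-a,-b}+J$ for an even heap $J$ with $|J|\le|Q|-x-a-b$ and
$\dep J\le\min\{O,\max\{a,b\}\}$.\\
{\rm(b)} $x+\max\{a,b\}\le I$.\\
{\rm(c)} Some proper slice has a type $(x';a',b')$ with
$|a-a'|+|b-b'|\le x'-x$.\\
{\rm(d)} If no slice of $Q$ is larger than $\mu$, and if $\alpha\ge a$ and
$\beta\ge b$, then
\[
x-v\bigl((Q-x)+\hp{0,-\alpha,-\beta}\bigr)\le\alpha+\beta-A+2\mu.
\]
\end{cla}

\begin{proof}
Let the slice be $q_i$, and let $X=(q_1,\dots,q_{i-1})$ and
$Y=(q_n,q_{n-1},\dots,q_{i+1})$. By Lemma~\ref{l:split}, $Q-x\sim X+Y$, and
$X^*$ and $Y^*$ are nondecreasing.

(a) Suppose that $X$ is nonempty. Since $X^*$ is nondecreasing, its first two
cuts are minimal. So its first slice is $\min\{u_0+u_j: j<i,\ j\text{ odd}\}$.
Its second slice, if any, is the alternating sum of an arc starting at an even
index. Hence it is at least $-O$, and so are all later slices. If $a>0$, the
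first slice is $-a$, and we put the other slices into $J$. If $a=0$, which
includes the case of empty $X$, all slices of $X^*$ are nonnegative, and we put
them into $J$ together with an additional slice $0$. We treat $Y$ in the same
way. The bound on $|J|$ follows from $|X^*|+|Y^*|\le|Q|-x$.

(b) If $i$ is even, then $a$ and $b$ are at most the sum of the slices with even
indices other than $i$. If $i$ is odd, then $x\le O$ and $a,b\le A$.

(c) We may assume that $i$ is odd. With the convention $q_0=q_{n+1}=0$,
\eqref{e:t} gives
\[
a_i\ge t_i+q_i-q_{i-1},\qquad b_i\ge t_{i-1}+q_i-q_{i+1}.
\]
If $q_i\ge\max\{q_{i-1},q_{i+1}\}$, it follows that $q_i$ itself is proper.
Otherwise, by symmetry, let $q_{i+1}>q_i$ and $q_{i+1}\ge q_{i-1}$. Then the
proper slice $q_{i+1}$ will do, since $b_{i+1}=b_i$ and
$a_i\le a_{i+1}=\max\{a_i,t_i\}\le a_i+q_{i+1}-q_i$.

(d) Let $V$ be the value in the statement. If $i$ is even, then $X$ and $Y$ are
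odd and $\alt X+\alt Y=x-A$. No slice of $X^*$ is smaller than $-\alpha$, so
$v(X+\hp{-\alpha})=\alt X+\alpha$, and similarly for $Y$. By Lemma~\ref{l:sum},
$V\ge v\hp0-(x-A+\alpha+\beta)$. This suffices, as $x\le\mu$.

If $i$ is odd, then $X$ and $Y$ are even and $\alt X+\alt Y=-x-A$. Write
$X\sim K+\hp z$, where $z$ is the last slice of $X^*$ and $K$ is the heap of the
others; if $X$ is empty, let $z=0$ and $K=\hp0$. Then $z\le\mu$ and
$v(K+\hp{-\alpha})=\alt X+z+\alpha$. Define $z'$ from $Y$ in the same way. The
value of a heap of three slices is their sum minus twice their median, so
$v\hp{0,z,z'}\ge z+z'-2\mu$. By Lemma~\ref{l:sum},
\[
V\ge(z+z'-2\mu)-(-x-A+z+z'+\alpha+\beta)=x+A-\alpha-\beta-2\mu.\qedhere
\]
\end{proof}

\begin{cla}\label{c:match}
If $a,b\ge0$, then $v(Q+\hp{-a,-b})\ge2\min\{a+b,A\}-a-b-|Q|$.
\end{cla}

\begin{proof}
The first player takes $q_i$, where $i$ is the largest even index with
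$a_i\le a$. By Claim~\ref{c:type}(a) and Lemma~\ref{l:sum}, her result is at
least
\[
q_i-(a-a_i)-|b-b_i|-(|Q|-q_i-a_i-b_i)=2\bigl(q_i+a_i+\min\{b,b_i\}\bigr)-a-b-|Q|.
\]
If $b_i\le b$, the expression in the last parentheses is at least $A$, because
$q_i$ is proper. Otherwise $i<n-1$ and $q_i+a_i\ge a_{i+2}>a$ by~\eqref{e:step},
so it is at least $a+b$.
\end{proof}

\subsection{Two deep pizzas}

This subsection is devoted to the following claim.

\begin{cla}\label{c:two}
Let $G=P+Q+R$ be an odd collection of pizzas and let $\lambda=|G|/3$. Suppose
that $P$ and $Q$ are odd pizzas of depth greater than $\lambda$, and that
$F(P),F(Q)\le\lambda$. Then $v(G)\ge-\lambda$.
\end{cla}

Suppose for a contradiction that $v(G)<-\lambda$. We use the notation of
Subsection~\ref{s:types} with subscripts $P$ and $Q$, and we assume
$I_P\le I_Q$. The position $R$ is odd and $|R|<\lambda$. Put
\[
\eta=O_P+O_Q+|R|,\qquad\theta=I_Q-\lambda>0,\qquad\hat a=\max\{a,\eta\}
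\quad\text{for real $a$}.
\]
Note that
\begin{equation}\label{e:total}
I_P+I_Q+\eta=3\lambda .
\end{equation}

\subsubsection{There is no large slice}

\begin{cla}\label{c:small}
No slice of $P$ or $Q$ is larger than $\theta$.
\end{cla}

\begin{proof}
Suppose that some slice is. We show that $v(P+Q+R')\ge-\lambda$ for every odd
position $R'$ of depth at most $\lambda$, by induction on the number of slices
of $R'$. For $R'=R$ this is a contradiction.

We replace every row by its heap as soon as it appears, so that all slices are
available. Alice takes a largest slice $x$ of the whole position; thus
$x>\theta$. Bob answers with some $y\le x$. Put $t=\lambda+x-y\ge\lambda$. It
suffices to show that the remaining odd position has value at least $-t$.

If $P$ and $Q$ are both untouched, this holds by induction. If Alice has opened
one of them, then by Claim~\ref{c:type}(a),(b) its heap has depth at most
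$I_Q-x<\lambda\le t$. If Bob has opened one of them, its heap has depth at most
$I_Q-y<t$. So Claim~\ref{c:one} applies if exactly one of $P,Q$ is untouched, and
Lemma~\ref{l:shallow} applies if neither is.
\end{proof}

By~\eqref{e:total}, $\theta+\eta=2\lambda-I_P<I_P\le I_Q$. Hence
Claims~\ref{c:small} and~\ref{c:type}(b) show that a slice of type $(x;a,b)$ in
$S\in\{P,Q\}$ satisfies
\begin{equation}\label{e:hat}
x+\max\{\hat a,\hat b\}\le I_S .
\end{equation}

\subsubsection{Bob has to open the other pizza}

Let Alice start with a proper slice of type $(x;a,b)$ in one of the pizzas
$P,Q$, and let $S$ be the other one. Then $x+a+b>\lambda$. By
Claim~\ref{c:type}(a), we have $G-x\sim\hp{-a,-b}+Z+S$, where $Z=J+R$ is odd and
\begin{equation}\label{e:Z}
|Z|\le3\lambda-|S|-x-a-b,\qquad\dep Z\le\eta .
\end{equation}
Since $v(G)<-\lambda$, Bob has a turn in $\hp{-a,-b}+Z+S$ that gives him a final
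lead greater than $\lambda$, with Alice's slice $x$ counted.

If he plays in $Z$, then by Lemma~\ref{l:sum}, Claim~\ref{c:match}
and~\eqref{e:Z} his lead is at most
\[
-x+|Z|-v(S+\hp{-a,-b})\le3\lambda-2x-2\min\{a+b,A_S\}<\lambda .
\]
If he takes $-a$, the rest is equivalent to $(S+\hp{0,-b})+(Z+\hp0)$, and his
lead is at most
\[
-x-a+|Z|-v(S+\hp{0,-b})\le3\lambda-2x-2a-2\min\{b,A_S\}<\lambda .
\]
The case of $-b$ is symmetric. Hence there is a slice of $S$, of type $(y;c,d)$
say, with
\begin{equation}\label{e:reply}
\Lambda:=y-x-v\bigl(\hp{-a,-b}+Z+(S-y)\bigr)>\lambda .
\end{equation}
We call it a \emph{reply} to $x$.

By Claim~\ref{c:type}(a), the position in~\eqref{e:reply} is equivalent to
$\hp{-a,-b,-c,-d}+Z+J'$, where $|J'|\le|S|-y-c-d$ and $\dep J'\le\eta$. For each
of $a,b,c,d$ that is smaller than $\eta$, add the pair
$\hp{-\eta,-\eta}\sim\emptyset$. The result is the sum of
$\hp{-\hat a,-\hat b,-\hat c,-\hat d}$ and an odd position of depth at most
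$\eta$. Lemmas~\ref{l:sum} and~\ref{l:shallow} give
\begin{equation}\label{e:four}
\Lambda\le y-x+\eta+v\hp{-\hat a,-\hat b,-\hat c,-\hat d}.
\end{equation}
By Lemma~\ref{l:sum}, for any division of these four slices into two pairs, the
last term is at most the sum of the absolute differences within the pairs.

\begin{cla}\label{c:central}
Every slice of $Q$, of type $(x;a,b)$, satisfies
$x-|\hat a-\hat b|<I_P-\lambda$.
\end{cla}

\begin{proof}
Passing to the slice given by Claim~\ref{c:type}(c) does not decrease the
left-hand side, so we may assume that our slice is proper. Let $(y;c,d)$, with
$c\le d$, be the type of a reply in $P$. By \eqref{e:four}, \eqref{e:hat} and
$\hat c\ge\eta$,
\[
\lambda<y-x+\eta+|\hat a-\hat b|+\hat d-\hat c\le I_P-x+|\hat a-\hat b|.\qedhere
\]
\end{proof}

\subsubsection{Alice's first turn}

\begin{cla}\label{c:choice}
The pizza $P$ has a proper slice of type $(x;a,b)$ with $a\le b$ and
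\[
\hat b-\hat a-x\le\theta\le\hat b-\hat a+x .
\]
\end{cla}

\begin{proof}
Let $(p_i;a_i,b_i)$, $1\le i\le n$, be the types in $P$, and put
$\delta_i=\hat b_i-\hat a_i$. As $a_2=0$ and $p_2$ is proper,
$\delta_2+p_2\ge A_P-\eta$. By~\eqref{e:total},
$A_P-\eta-\theta=A_P+I_P-2\lambda>0$. So there is a largest even index $i$ with
$\delta_i+p_i\ge\theta$. If $i=n-1$, then $\delta_i\le0<\theta$. Otherwise
\eqref{e:step} gives $\delta_i-p_i\le\delta_{i+2}+p_{i+2}<\theta$. In both cases
$|\delta_i-\theta|\le p_i$. Since $\theta>0$, also
$\bigl||\delta_i|-\theta\bigr|\le p_i$.
\end{proof}

\subsubsection{Analysis of Bob's reply}

Alice starts with the slice from Claim~\ref{c:choice}. Let $(y;c,d)$, with
$c\le d$, be the type of a reply in $Q$. There are four cases.

\smallskip
\emph{Case 1: $\hat c\le\hat a$ and $\hat b\le\hat d$.} By \eqref{e:four},
\eqref{e:hat} and $\hat c\ge\eta$,
\[
\Lambda\le y-x+\eta+(\hat a-\hat c)+(\hat d-\hat b)
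\le(y+\hat d)-(\hat b-\hat a+x)\le I_Q-\theta=\lambda .
\]

\emph{Case 2: $\hat a\le\hat c$ and $\hat d\le\hat b$.} By \eqref{e:four},
Claim~\ref{c:central} and~\eqref{e:total},
\[
\Lambda\le\eta+\bigl(y-(\hat d-\hat c)\bigr)+(\hat b-\hat a-x)
<\eta+(I_P-\lambda)+\theta=\lambda .
\]

\emph{Case 3: $\hat a<\hat c$ and $\hat b<\hat d$.} Then $a<c$ and $b<d$. By
Lemma~\ref{l:sum} and~\eqref{e:Z},
\[
\Lambda\le y-x+(c-a)+(d-b)+|Z|+|J'|\le3\lambda-2(x+a+b)<\lambda .
\]

\emph{Case 4: $\hat c<\hat a$ and $\hat d<\hat b$.} Then $c<a$ and $d<b$. The
position in~\eqref{e:reply} is equivalent to the sum of $(Q-y)+\hp{0,-a,-b}$ and
the even position $Z+\hp0$. By Claim~\ref{c:small}, we may apply
Claim~\ref{c:type}(d) to $y$ with $\mu=\theta$. Using \eqref{e:Z} and
$|Q|+A_Q=2I_Q$, we get
\[
\Lambda\le-x+|Z|+a+b-A_Q+2\theta\le3\lambda-2I_Q+2\theta=\lambda .
\]

Each case contradicts~\eqref{e:reply}, and Claim~\ref{c:two} is proved.

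\subsection{Proof of the lower bound}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:main}
and~\ref{t:size}]
If $G$ is even, then $F(G)\ge|G|/2$ by Lemma~\ref{l:sum}. So let $G$ be odd.
Theorem~\ref{t:size}(b) follows from Lemma~\ref{l:shallow}, since there
$\dep G\le m$.

Put $\lambda=|G|/3$, and note that $F(G)\ge\lambda$ is equivalent to
$v(G)\ge-\lambda$. We prove this under the assumption that no even pizza is
larger than $\lambda$. If $G=Q+H$ with an odd pizza $Q$, then
$v(G)\ge v(Q)-|H|$ by Lemma~\ref{l:sum}, that is, $F(G)\ge F(Q)$. We may thus
assume that $F(Q)\le\lambda$ for every odd pizza $Q$ in $G$. The pizzas of depth
greater than $\lambda$ are odd, and there are at most two of them. According as
there are none, one or two, we apply Lemma~\ref{l:shallow}, Claim~\ref{c:one} or
Claim~\ref{c:two}. This gives Theorem~\ref{t:main}, and Theorem~\ref{t:size}(a)
for $m\le|G|/3$.

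If $m>|G|/3$, add two pizzas, each consisting of one slice of size $(3m-|G|)/2$.
The value does not change and the total size becomes $3m$. Hence $v(G)\ge-m$ by
the previous paragraph.
\end{proof}

\section{The upper bound}\label{s:upper}

A position in which all sizes are zero is equivalent to $\emptyset$ or to
$\hp0$, according to its parity.

\begin{cla}\label{c:third}
Let $k\ge3$ be odd. On the pizzas $01010$ and $100$ together with $k-2$ copies
of $000$, Bob has a strategy with gain $2$.
\end{cla}

\begin{proof}
If Alice starts with a zero, Bob moves first in an even position of size $3$. By
Lemma~\ref{l:sum} he gets at least $3/2$, and hence at least $2$. If Alice starts
with a $1$, Bob takes a $1$ from the other nonzero pizza. There remain the row
$(0,1,0,0)\sim\hp{-1,0}$ and an odd number of further zeros. This position has
value $-1$, so Bob gets the last $1$ as well.
\end{proof}

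This completes the proof of Theorem~\ref{t:main}. The example has no even pizza,
so it also shows that Theorem~\ref{t:size}(a) is sharp for $m\le|G|/3$.

\begin{cla}\label{c:zero}
Let $E=0101\dots01$ be the even pizza with $N\ge3$ ones. Then $v(E+\hp0)=2-N$,
that is, Alice's best gain on $E+\hp0$ is $1$.
\end{cla}

\begin{proof}
Taking a $1$ from $E$ leaves a row equivalent to $\hp{1-N}$, and yields
$1-(N-1)$. Taking a $0$ from $E$ leaves a row equivalent to
$\hp{1,2-N,1}\sim\hp{2-N}$, and yields $-(N-2)$. Taking the separate zero yields
$-v(E)=-N$.
\end{proof}

Scale $E$ to size $m$, and add the pizza $000$ and any pairs of equal pizzas of
size at most $m$. The pairs do not affect the value, and they allow us to reach
any total size $|G|\ge m$. Alice's best gain is $(|G|-m)/2+m/N$. Letting $N$
tend to infinity completes the proof of Theorem~\ref{t:size}.

\section{Fixed number of pizzas}\label{s:fixed}

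We now deduce Theorem~\ref{t:all}. If $k$ is even, then so is $G$, and
$g(k,l)\ge1/2$ by Lemma~\ref{l:sum}. For the opposite inequality, give size $1$
to two neighboring slices and size $0$ to all others. As soon as Alice takes one
of the two, the other is available to Bob.

The value $g(1,0)=4/9$ is from~\cite{CKMSV,KMU}, and $g(k,0)=1/3$ for odd
$k\ge3$ is Theorem~\ref{t:main}. If $k$ is odd and $l\ge1$, let one pizza be $E$
from Claim~\ref{c:zero} and let all the others have size $0$. Then
$G\sim E+\hp0$, so $g(k,l)\le1/N$ for every $N\ge3$.

\section{Optimal strategies in linear time}\label{s:alg}

In this section we prove Theorem~\ref{t:alg}. For a row $S=(q_1,\dots,q_N)$ put
$L_k=S[0,k]^*$ and $R_k=S[k,N]^*$. We compute $R_k$ from $R_{k+1}$ by adding
$q_{k+1}$ at the front and fusing there as long as possible. Every fusion
shortens the row, so this takes time $O(N)$ altogether. For $k<N$, the first
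slice $r(k)$ of $R_k$ is formed from a part $S[k,k^+]$, and the rest of $R_k$ is
$R_{k^+}$. We store $r(k)$, $k^+$, and the length and the alternating sum of
$R_k$. The cuts $k,k^+,k^{++},\dots,N$ form the \emph{chain} of $k$.
Symmetrically, the last slice $\ell(k)$ of $L_k$ is formed from a part
$S[k^-,k]$.

\subsection{Turns after the first one}

Let $S$ consist of the slices of the pizza written twice in a row. Every
nonempty position after the first turn has the form $X=S[i,j]$.

\begin{cla}\label{c:rule}
The following turn is optimal in $X$. If $i^+>j$, take the right end. Otherwise,
if $j^-<i$, take the left end. Otherwise take the left end if $r(i)\ge\ell(j)$,
and the right end if not.
\end{cla}

\begin{proof}
By Lemma~\ref{l:row}, we need to find an end of $X^*$ holding a largest slice.
Suppose that $i^+>j$. Then $X^*$, extended on the right by $S[j,i^+]$, reduces
to a single slice. So its first slice takes part in a fusion at some moment, and
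until then the second slice of the row does not increase. Hence either $X^*$ has
just one slice, or its second slice is at least as large as its first. In both
cases $X^*$ is nondecreasing. The case $j^-<i$ is symmetric.

Extending a row on the right cannot increase the first slice of its reduced row.
Both $S[i,i^+]^*$ and $S[i,N]^*$ start with $r(i)$, so if $i^+\le j$, then $X^*$
does too. Likewise $X^*$ ends with $\ell(j)$ if $j^-\ge i$.
\end{proof}

\subsection{The first turn}

\begin{cla}\label{c:sweep}
If the cuts $0$ and $N$ of $S$ are minimal, then all the values
$v(L_{i-1}+R_i)$, $1\le i\le N$, can be computed in total time $O(N)$.
\end{cla}

\begin{proof}
By Lemma~\ref{l:split}, every $L_i$ is nondecreasing and every $R_i$ is
nonincreasing. We evaluate them as heaps. It suffices to compute the sums
$v(L_{i-1}+R_i)+v(L_i+R_i)$. Indeed, the same algorithm on the reversed row gives
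the sums $v(L_{i-1}+R_{i-1})+v(L_{i-1}+R_i)$, and then all the values follow
successively from $v(L_0+R_0)=\alt R_0$.

In \emph{step} $i$ we turn $L_{i-1}$ into $L_i$ by deleting an even number of
slices from its end and inserting one slice. The slices are handled in
nonincreasing order of size, and each is a largest slice of the left row when it
is deleted or inserted. Let $x$ be one of them. The slices of $R_i$ larger than
$x$ form an initial part of $R_i$, with length $h$ and alternating sum $\sigma$,
say. By Observation~\ref{o:basic}(d), the values of the position before and
after handling $x$ add up to $2\sigma+(-1)^hx$. The alternating sum of these
numbers over step $i$ is the sum we want. We obtain $h$ and $\sigma$ in constant
time from the stored data once we know the \emph{place} of $x$: the first cut
$k$ in the chain of $i$ with $k=N$ or $r(k)\le x$.

Every slice remembers the place found at its insertion. In step $i$ we use a
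pointer $k$, which starts at $i$ and never decreases. To handle $x$, we first
move the pointer to the cut remembered by $x$, if there is one and it lies beyond
$k$. Then we \emph{advance} from $k$ to $k^+$ as long as $k<N$ and $r(k)>x$.

This finds the place of $x$. Indeed, suppose that $x$ was inserted in step
$i'<i$ and remembers a cut $k'>i$. Then $k'$ lies in the chain of $i'$, and hence
in the chain of $i$. Every slice of $R_i$ before $k'$ either is a slice of
$R_{i'}$ before $k'$ or is fused into one, so it is larger than $x$.

It remains to show that we advance from each cut $k$ at most once. Suppose that
we do so in step $i'$, and again in step $i>i'$ while handling a slice $x$
formed from $S[c,c']$. Note that $c'\le i\le k$. The slice inserted in step $i'$
remembers a cut beyond $k$. An inserted slice remembers a cut at least as large
as those remembered by the slices fused into it. So the slice of $L_{i-1}$ that
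contains $q_{i'}$ remembers a cut beyond $k$. If $i'>c$, this slice is $x$ or is
handled before $x$ in step $i$, and the pointer would already be beyond $k$.

Thus $i'\le c$, and $S[c,c']$ is a part of $S[i',k]$. Reducing this part first,
we see that $S[i',k]^*$ has a slice of size at most $x$. But $S[i',k]^*$ is the
part of the nonincreasing row $R_{i'}$ that precedes the slice $r(k)>x$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Let the pizza be $P=p_1\dots p_n$. In view of Claim~\ref{c:rule}, it remains to
compute all the values $v(P-p_i)$ in time $O(n)$.

If $n$ is odd, we label the cuts of $P$ as in Subsection~\ref{s:types} and
obtain $S$ by cutting $P$ at a smallest label. Both end cuts of $S$ are minimal,
and $P-q_i\sim L_{i-1}+R_i$ by Lemma~\ref{l:split}. So Claim~\ref{c:sweep} gives
the required values.

Let $n$ be even. Number the slices so that $D:=-\alt(p_1,\dots,p_n)\ge0$, and
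extend the numbering periodically. Choose $u_1,\dots,u_{3n}$ with
$u_{k-1}+u_k=p_k$ for $2\le k\le3n$. Then $u_{k+n}=u_k+D$ for even $k$ and
$u_{k+n}=u_k-D$ for odd $k$. Put $N=3n+1$ and
$u_0=u_N=\min\{u_1,\dots,u_{3n}\}-D$, and let $S$ be the row with the labels
$u_0,\dots,u_N$. Claim~\ref{c:sweep} applies to $S$.

Let $n<i\le2n$ and $j=i+n-1$, so that $P-p_i=S[i,j]$. Let $e$ and $o$ be an even
and an odd minimal cut of $S[i,j]$, and put $K=S[i,e]+S[o,j]$. We claim that
\[
P-p_i\sim K+\hp{u_e+u_o}.
\]
If $e<o$, this follows from Lemma~\ref{l:split} applied at $e$ and $o$. If
$o<e$, the same lemma gives $S[i,j]\sim S[i,e]+S[e,j]$ and
$S[o,j]\sim\hp{u_e+u_o}+S[e,j]$, and we use $X+X\sim\emptyset$.

Since $D\ge0$, the cut $e$ is minimal in $S[i,N]$, and the cut $o-n$ is minimal
in $S[0,i-1]$. As $S[o-n,i-1]=S[o,j]$, Lemma~\ref{l:split} also gives
\[
L_{i-1}+R_i\sim K+\hp{u_0+u_o+D,\ u_e+u_N}.
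\]
The position $K$ is even. All slices of its heap are at least $u_e+u_o$, which
in turn is at least as large as both slices displayed last. By
Observation~\ref{o:basic}(d),
\[
v(P-p_i)=v(K)+u_e+u_o=v(L_{i-1}+R_i)-|u_e-u_o-D|+u_e+u_o .
\]
Here $u_e$ is the smallest label of an even cut $k\ge i$, and $u_o+D$ is the
smallest label of an odd cut $k<i$. Two scans find these numbers for all $i$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB} D.~E.~Brown and L.~G.~Brown, Graph games and the pizza problem,
arXiv:1509.07533 (2015).

\bibitem{CKMSV} J.~Cibulka, J.~Kyn\v cl, V.~M\'esz\'aros, R.~Stola\v r and
P.~Valtr, Solution of Peter Winkler's pizza problem, in: \emph{Fete of
Combinatorics and Computer Science}, Springer, 2010; arXiv:0812.4322.

\bibitem{CKMSV2} J.~Cibulka, J.~Kyn\v cl, V.~M\'esz\'aros, R.~Stola\v r and
P.~Valtr, Graph sharing games: complexity and connectivity, \emph{Theoret.
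Comput. Sci.} 494 (2013), 49--62.

\bibitem{GMW} A.~G\c{a}gol, P.~Micek and B.~Walczak, Graph sharing game and the
structure of weighted graphs with a forbidden subdivision, \emph{J. Graph
Theory} 85 (2017), 22--50.

\bibitem{Id} T.~Idziaszek, An optimal algorithm for calculating the profit in
the coins in a row game, manuscript.

\bibitem{Jo} W.~Johnson, The combinatorial game theory of well-tempered scoring
games, arXiv:1112.3610 (2011).

\bibitem{KMU} K.~Knauer, P.~Micek and T.~Ueckerdt, How to eat $4/9$ of a pizza,
\emph{Discrete Math.} 311 (2011), 1635--1645.

\bibitem{Mi} J.~Milnor, Sums of positional games, in: \emph{Contributions to the
Theory of Games II}, Princeton University Press, 1953, 291--301.

\bibitem{Ne} M.~H.~A.~Newman, On theories with a combinatorial definition of
``equivalence'', \emph{Ann. of Math.} 43 (1942), 223--243.

\end{thebibliography}

\end{document}
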